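\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1}\ \ }{\hfill$\Box$\bigskip}
\DeclareMathOperator{\tw}{tw}

\begin{document}

\title{Monochromatic tilings by hypergraphs\\ of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k\geq3$, and let $F_1,F_2,\ldots$ be $k$-uniform hypergraphs of maximum
degree at most $\Delta$, with $F_t$ of order $t$. We prove that the vertices of
every $r$-edge-coloured complete $k$-uniform hypergraph can be partitioned into
at most
\[
\tw_k(C\Delta)
\]
monochromatic copies of the $F_t$, where $\tw_k$ is the tower function of height
$k$ and $C=C(k,r)$. For $r\geq4$ only the value of $C$ can be improved.

More generally, a bounded number of copies suffices for any host, with any number
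of colours, in which every $R$ vertices contain a monochromatic clique of order
$k+1$. For hereditary classes of hosts this condition is also necessary.\medskip

\textbf{Keywords: }\textit{monochromatic partition; hypergraph of bounded degree;
number of cliques; absorption}
\end{abstract}

This note applies clique counting, which also appears in the proof of the spectral
Erd\H{o}s-Stone-Bollob\'{a}s theorem \cite{Nik09}, to a partition problem for
coloured hypergraphs.

Erd\H{o}s, Gy\'{a}rf\'{a}s and Pyber \cite{EGP91} showed that an
$r$-edge-coloured complete graph can be partitioned into a number of
monochromatic cycles that depends on $r$ alone. Cycles can be replaced by any
sequence of graphs of bounded degree. This was proved by Grinshpun and
S\'{a}rk\"{o}zy \cite{GrSa16} for two colours and by Corsten and Mendon\c{c}a
\cite{CoMe21} in general; Gir\~{a}o and Janzer \cite{GiJa21} found the right
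dependence on the degree for bipartite graphs. For hypergraphs, such theorems are
known for loose cycles \cite{GySa13} and for tight cycles and their powers
\cite{BCFPS}, see also \cite{BaLo24}. For a general sequence of hypergraphs of
bounded degree, the linear Ramsey bounds of \cite{CFS09,DrSu26} give a partition
of $n$ vertices into $O(\log n)$ pieces. To our knowledge it has been open, in
every uniformity above two, whether the number of pieces can be made independent
of $n$.

We show that it can, and for four or more colours we determine how this number
grows with the degree.

A \emph{$k$-graph} is a $k$-uniform hypergraph. Two vertices are
\emph{neighbours} if some edge contains both. A \emph{sequence} is a list
$F_1,F_2,\ldots$ of $k$-graphs with $F_t$ of order $t$. Given a sequence and an
edge-coloured $k$-graph $G$, a \emph{tile} is the vertex set of a monochromatic
copy of some $F_t$ in $G$; in particular, single vertices are tiles. A
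\emph{clique} is a set of vertices whose $k$-subsets are all edges of the same
colour. The central statement is the following.

\begin{theorem}
\label{main}Let $d\geq k\geq3$ and $R\geq2^{d^{k-2}}$ be integers, and fix a
sequence in which every vertex has fewer than $d$ neighbours. Let $G$ be a
$k$-graph whose edges are coloured with any number of colours. If every $R$
vertices of $G$ contain a clique of order $8d$, then $V(G)$ can be partitioned
into at most $R^{34d}$ tiles.
\end{theorem}

For complete hosts this gives the answer to the question above. Set
$\tw_1(x)=x$ and $\tw_{j+1}(x)=2^{\tw_j(x)}$.

\begin{theorem}
\label{complete}For all $k\geq3$ and $r\geq2$ there are $C,c>0$ such that:

(i) for every sequence of maximum degree at most $\Delta$, where $\Delta\geq1$,
every $r$-edge-coloured complete $k$-graph can be partitioned into at most
$\tw_k(C\Delta)$ tiles;

(ii) if $r\geq4$ and $\Delta$ is large, then for some such sequence and some such
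colouring at least $\tw_k(c\Delta)$ tiles are needed.
\end{theorem}

Theorem \ref{main} also tells exactly which hosts admit results of this kind.

\begin{theorem}
\label{class}Let $k\geq3$, and let $\mathcal{G}$ be a class of edge-coloured
$k$-graphs that is closed under taking induced subgraphs. The following are
equivalent:

(a) for every sequence of bounded degree there is $\tau$ such that every member
of $\mathcal{G}$ can be partitioned into at most $\tau$ tiles;

(b) all sufficiently large members of $\mathcal{G}$ contain a clique of order
$k+1$.
\end{theorem}

\subsubsection*{Remarks}

\begin{itemize}
\item[-] Write $R_r(q)$ for the $r$-colour Ramsey number of the complete
$k$-graph of order $q$. Let $\tau$ be the number of tiles needed in the worst
case for $r$-coloured complete hosts, $r\geq2$, when vertices of the sequence
have fewer than $d$ neighbours. For large $d$,
\[
R_r(d)/d\leq\tau\leq R_r(8d)^{34d}.
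\]
The upper bound is Theorem \ref{main}, since a random colouring gives
$R_r(8d)\geq2^{d^{k-2}}$. For the lower bound, let every $F_t$ with $t\geq d$
contain a complete $k$-graph of order $d$, and colour $R_r(d)-1$ vertices with no
clique of order $d$. We do not determine the tower height of $\tau$ for two or
three colours; by these bounds, that is the same as determining it for $R_r(d)$.

\item[-] Theorem \ref{main} covers $r$-coloured hosts of bounded independence
number: regard the non-edges as one more colour and use Ramsey's theorem. Thus it
extends the theorem of \cite{BCFPS} from powers of tight cycles to all sequences
of bounded degree. For tight cycles in complete hosts, the bound of \cite{BaLo24}
is polynomial in $r$ and much smaller than ours.

\item[-] The number of colours may be unbounded. For instance, consider complete
hosts in which every $k-1$ vertices lie in edges of at most $r$ colours. A
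canonical colouring of $k+r$ vertices with this property is constant, so the
Erd\H{o}s-Rado canonical theorem \cite{ErRa50} gives condition (b) of Theorem
\ref{class}.
\end{itemize}

\subsubsection*{Proofs}

In \cite{Nik09} the hypothesis on the eigenvalue serves only to give a positive
density of cliques, and the required subgraph is then extracted from that
density. The hypothesis of Theorem \ref{main} plays a similar role. Our
densities are taken with respect to arbitrary probability measures, so that
cliques may run across vertex sets of very different sizes.

Several ingredients come from earlier work. Lemmas \ref{free} and \ref{embed} are
weighted forms of the embedding argument of Dragani\'{c} and Sudakov
\cite{DrSu26}, with an added first stage. Absorption goes back to \cite{EGP91}.
The switching in Lemma \ref{absorb} follows an idea of \cite{GiJa21}, and the
chain of reservoirs stopped by Ramsey's theorem follows \cite{BCFPS,CoMe21}. The
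new step is Lemma \ref{cover}. It shows, by a standard sampling estimate, that a
bounded list of cliques serves all leftover vertices at once. This replaces
regularity, the blow-up lemma and the density increment of \cite{CoMe21}.

We rely on three known results.

\begin{fact}
[Mader; Menger; see \cite{Die17}]\label{MM}Let $\kappa\geq1$ be an integer. A
graph of average degree at least $4\kappa$ has a $\kappa$-connected subgraph. A
$\kappa$-connected graph has more than $\kappa$ vertices, and any two of its
vertex sets of the same size $s\leq\kappa$ are joined by $s$ disjoint paths,
single vertices being allowed as paths.\hfill$\square$
\end{fact}

\begin{fact}
[\cite{ErRa52}]\label{ER}For all $k\geq3$ and $r\geq2$ there is $C'$ such that
$R_r(q)\leq\tw_k(C'q)$ for all $q\geq k$.\hfill$\square$
\end{fact}

\begin{fact}
[\cite{BHS25}]\label{BHS}For every $k\geq3$ there is $c>0$ such that, for all
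large $\Delta$, some $k$-graph $H$ of maximum degree at most $\Delta$ has
$4$-colour Ramsey number at least $\tw_k(c\Delta)\,v(H)$.\hfill$\square$
\end{fact}

Until Theorem \ref{main} is proved, we keep its hypotheses and write $V=V(G)$. If
$|V|<R$, single vertices suffice. So assume that $|V|\geq R$; then
$R\geq8d\geq24$. Put
\[
\theta=R^{-16d},\qquad\xi=\theta^{2},
\]
and note that $512Rd^{4}\theta<1$ and $R^{-14d-1}\geq3\theta$.

An \emph{ordered clique} is a tuple of distinct vertices forming a clique. For a
probability measure $\lambda$ on $V$, write $\lambda^{q}$ for the product measure
on $V^{q}$ and $\Vert\lambda\Vert$ for the largest mass of a vertex. If
$|W|\geq R$ and $q\leq8d$, double counting shows that $W$ contains at least
$\binom{|W|}{q}/\binom{R}{q}\geq(|W|/R)^{q}$ cliques of order $q$. Hence, for
$\lambda$ uniform on $W$,
\begin{equation}
\lambda^{q}(\text{ordered cliques})\geq R^{-q}.\label{count}
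\end{equation}

Now let $\lambda$ be arbitrary, and let $X=(x_1,\ldots,x_{6d})\in V^{6d}$. For
$d<i\leq6d$ and a family $\mathcal{E}$ of vertex sets, put
\[
C_i(X,\mathcal{E})=\bigl\{y\in V:\{x_1,\ldots,x_{i-1},y\}\cup E\text{ is a clique
for all }E\in\mathcal{E}\cup\{\emptyset\}\bigr\}.
\]
Given $Y\in V^{d}$, call the index $i$ \emph{narrow} if there is a family
$\mathcal{E}$, each member of which consists of at most $k-1$ entries of $Y$,
such that
\[
x_i\in C_i(X,\mathcal{E})\quad\text{and}\quad\lambda(C_i(X,\mathcal{E}))<\xi.
\]
Say that $Y$ \emph{blocks} $X$ if at least $4d$ of the $5d$ indices are narrow.
Call $X$ \emph{free} if the tuples $Y$ that block it have $\lambda^{d}$-measure
at most $\xi^{2d}$.

\begin{lemma}
\label{free}The tuples $X$ that are not free have $\lambda^{6d}$-measure at most
$\xi$.
\end{lemma}

\begin{proof}
Fix $Y$, and draw $x_1,x_2,\ldots$ independently from $\lambda$. There are at
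most $d^{k-1}$ nonempty sets of at most $k-1$ entries of $Y$. So, once
$x_1,\ldots,x_{i-1}$ are known, there are at most $2^{d^{k-1}}\leq R^{d}$ sets
$C_i(X,\mathcal{E})$, and $i$ is narrow with conditional probability at most
$R^{d}\xi$. Thus $Y$ blocks $X$ with probability at most
$2^{5d}(R^{d}\xi)^{4d}$. Averaging over $Y$ and using Markov's inequality, we see
that $X$ fails to be free with probability at most
$(32R^{4d}\xi^{2})^{d}\leq\xi$.
\end{proof}

Distances in a $k$-graph $F$ are measured in the graph joining neighbours, and
$N(z)$ is the set of neighbours of $z$. Call $I\subseteq V(F)$ \emph{scattered}
if its vertices are at distance at least $5$ from each other. A ball of radius
$4$ in $F_t$ has at most $d^{4}$ vertices, so $F_t$ has a scattered set of size
at least $t/d^{4}$. We obtain $F-I$ by deleting $I$ and the edges meeting it.

\begin{lemma}
\label{embed}Let $X$ be a free ordered clique, let $F=F_t$, and let
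$I\subseteq V(F)$ be scattered. For each $z\in I$, let
$\mathcal{Q}_z\subseteq V^{d}$ be such that $\lambda^{d}(\mathcal{Q}_z)\geq\theta$
and $(X,Q)$ is an ordered clique for all $Q\in\mathcal{Q}_z$. Let $T\subseteq V$
satisfy
\[
\lambda(T)+t\Vert\lambda\Vert\leq\xi/2.
\]
Then there are an embedding $\varphi$ of $F-I$ in the colour of $X$ and tuples
$Q_z\in\mathcal{Q}_z$ such that the image of $\varphi$ lies in
$\operatorname{supp}\lambda\setminus T$, and $\varphi(N(z))$ consists of entries
of $Q_z$ for all $z\in I$.

Moreover, if $y_z$, $z\in I$, are distinct vertices outside the image and every
$(Q_z,y_z)$ is an ordered clique, then $z\mapsto y_z$ extends $\varphi$ to a
monochromatic copy of $F$.
\end{lemma}

\begin{proof}
We build $\varphi$ step by step, writing $B$ for the set of vertices embedded so
far. Throughout, $\lambda(T\cup\varphi(B))\leq\xi/2$.

Call $v\in V(F)$ \emph{ordinary} if it is neither in $I$ nor a neighbour of a
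vertex of $I$. For each ordinary $v$, number its neighbours and form a random
tuple $Y\in V^{d}$ as follows. If the $j$th neighbour exists and is in $B$, the
$j$th entry is its image; the other entries are drawn independently from
$\lambda$. Let $P_v$ be the probability that $Y$ blocks $X$. At the start,
$P_v\leq\xi^{2d}$. If some vertices are given independent $\lambda$-random
images, the expected new value of $P_v$ equals the old one.

\emph{First stage.} Take the vertices $z\in I$ in turn. We choose
$Q_z\in\mathcal{Q}_z$ and map the $j$th neighbour of $z$ to its $j$th entry.
Fewer than $d^{2}$ ordinary vertices $v$ have a neighbour in $N(z)$. By Markov's
inequality, the tuples that would increase one of their $P_v$ by a factor greater
than $2d^{2}/\theta$ have measure less than $\theta/2$. The tuples meeting
$T\cup\varphi(B)$ have measure at most $d\xi/2\leq\theta/2$. So we can choose a
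tuple $Q_z$ of positive measure that is of neither kind.

As $I$ is scattered, the sets $N(z)$ are disjoint, every edge meets at most one
of them, and every ordinary vertex has neighbours in at most one of them. So at
the end of this stage $P_v\leq(2d^{2}/\theta)\xi^{2d}$ for all ordinary $v$, and
the following holds with $i=6d$:
\begin{equation}
\{x_1,\ldots,x_i\}\cup\varphi(e\cap B)\text{ is a clique for every edge }e\text{
of }F-I.\label{inv}
\end{equation}

\emph{Second stage.} We run rounds $i=6d,6d-1,\ldots,d+1$, with (\ref{inv})
holding at the start of round $i$. At that moment, for each ordinary $v\notin B$,
put
\[
C(v)=C_i\bigl(X,\{\varphi(e\cap B):v\in e\in E(F-I)\}\bigr).
\]
By (\ref{inv}), $x_i\in C(v)$. Call $v$ \emph{active} if
$\lambda(C(v))\geq\xi$. Choose a maximal set of active vertices no two of which
are neighbours, and embed its members one by one. For such a vertex $v$, the
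images that would increase $P_{v'}$ by a factor greater than $2d/\xi$, for some
ordinary neighbour $v'$ of $v$, have measure less than $\xi/2$. So we can map $v$
to a vertex of $C(v)\setminus(T\cup\varphi(B))$ that has positive mass and causes
no such increase. Each edge gains at most one embedded vertex in the round, so
(\ref{inv}) now holds for $i-1$.

At the end, every ordinary $v$ satisfies
\[
P_v\leq\frac{2d^{2}}{\theta}\Bigl(\frac{2d}{\xi}\Bigr)^{d}\xi^{2d}
=\frac{2d^{2}}{\theta}(2d\xi)^{d}\leq4d^{3}\theta<1.
\]
Suppose that $v$ is still not embedded. In every round in which $v$ was active, a
neighbour of $v$ was embedded, so $v$ was inactive in more than $4d$ rounds. The
index of each of these rounds is narrow for every outcome of the random tuple
$Y$. Hence $P_v=1$, a contradiction.

So all of $F-I$ is embedded. Since $d\geq k$, (\ref{inv}) with $i=d$ shows that
its edges have the colour of $X$.

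Finally, an edge containing $z\in I$ has its other vertices in $N(z)$, so it is
mapped into the clique $(Q_z,y_z)$. This clique has the colour of $Q_z$, which is
the colour of $X$.
\end{proof}

\begin{lemma}
\label{greedy}Let $W\subseteq V$.

(a) If $1\leq t\leq\xi|W|/2$, then $W$ contains a tile of size $t$.

(b) If $0<\varepsilon<1$, then at most $4\xi^{-1}(1+\ln(1/\varepsilon))$ disjoint
tiles in $W$ cover all but at most $\varepsilon|W|$ vertices of $W$.
\end{lemma}

\begin{proof}
In (a) we have $|W|\geq2/\xi\geq R$. Let $\lambda$ be uniform on $W$. Since
$R^{-6d}>\xi$, (\ref{count}) and Lemma \ref{free} give a free ordered clique.
Apply Lemma \ref{embed} with $I=T=\emptyset$.

For (b), suppose that $n$ vertices are uncovered, with $n>\varepsilon|W|$ and
$n\geq2/\xi$. Use (a) to remove a tile of size
$\lfloor\xi n/2\rfloor\geq\xi n/4$. This can happen at most
$1+4\xi^{-1}\ln(1/\varepsilon)$ times. If fewer than $2/\xi$ vertices then
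remain, take them as single tiles.
\end{proof}

Next we find a large set $U$ whose vertices may be used or left over at will.

\begin{lemma}
\label{absorb}Every $W\subseteq V$ with $|W|\geq\xi^{-5}$ contains disjoint sets
$A$ and $U$, with $|U|\geq\xi^{5}|W|$, such that for every $U'\subseteq U$ the
set $A\cup U'$ can be partitioned into at most two tiles.
\end{lemma}

\begin{proof}
Let $n=|W|$, and let $\lambda$ be uniform on $W$. Call $Q\in W^{d}$ \emph{rich}
if $(Q,y)$ is an ordered clique for at least $\theta n$ vertices $y\in W$. By
(\ref{count}), the ordered cliques $(X,Q,y)$ of length $7d+1$ have measure at
least $3\theta$. Those with $Q$ not rich have measure at most $\theta$, and those
with $X$ not free have measure at most $\xi\leq\theta$. Hence there is a free
ordered clique $X$ for which the set
\[
\mathcal{Q}=\{Q:Q\text{ is rich and }(X,Q)\text{ is an ordered clique}\}
\]
has measure at least $\theta$.

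Let $t=\lfloor\xi n/4\rfloor$, and let $I$ be a scattered set of $F_t$ of size
$m\geq\xi n/(8d^{4})$; in particular, $m\geq4/\xi$. Apply Lemma \ref{embed} with
$T=\emptyset$ and $\mathcal{Q}_z=\mathcal{Q}$ for all $z$. Let $C_z$ be the set
of $y\in W$ for which $(Q_z,y)$ is an ordered clique, so that
$|C_z|\geq\theta n>t$.

Complete the copy of $F_t$ by choosing, for each $z\in I$ in turn, a uniformly
random unused vertex $y_z\in C_z$. Define a graph $J$ on $I$ by joining distinct
$z,z'$ if both $y_z$ and $y_{z'}$ lie in $C_z\cap C_{z'}$. Put
$a_{zz'}=|C_z\cap C_{z'}|/n$. At most $\xi n/4$ vertices are ever used, so $zz'$
is an edge of $J$ with probability at least $\max\{a_{zz'}-\xi/4,0\}^{2}$. The
Cauchy-Schwarz inequality gives $\sum_{z,z'}a_{zz'}\geq m^{2}\theta^{2}=m^{2}\xi$,
and so, summing over ordered pairs,
\[
\sum_{z\neq z'}(a_{zz'}-\xi/4)\geq m^{2}\xi-m-m^{2}\xi/4\geq m^{2}\xi/2.
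\]
By Cauchy-Schwarz again, the expected degree sum of $J$ is at least
$m^{2}\xi^{2}/4$. Fix an outcome in which $J$ has average degree at least
$m\xi^{2}/4$, and let $A$ be the vertex set of this copy of $F_t$.

Set $u=\lceil\xi^{5}n\rceil$ and $\kappa=2u/\xi\leq4\xi^{4}n$. Since
$m\xi^{2}/4\geq\xi^{3}n/(32d^{4})\geq4\kappa$, Fact \ref{MM} gives a
$\kappa$-connected subgraph $J'$ of $J$. Choose $I_0\subseteq V(J')$ of size $u$.
As $\theta n>t+u$, we can choose distinct vertices $y'_z\in C_z\setminus A$ for
$z\in I_0$. Let $U$ be the set of these vertices.

The set $A$ is a tile, so it remains to consider $U'=\{y'_z:z\in I_1\}$ with
$\emptyset\neq I_1\subseteq I_0$. Since $|I_1|\leq\xi\kappa/2$, Lemma
\ref{greedy}(a) gives a set $I_2\subseteq V(J')$ of size $|I_1|$ such that
$S=\{y_z:z\in I_2\}$ is a tile. By Fact \ref{MM}, $J'$ has $|I_1|$ disjoint paths
from $I_1$ to $I_2$. Along each such path $z_0,\ldots,z_l$, map $z_0$ to
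$y'_{z_0}$, and map $z_j$ to $y_{z_{j-1}}$ for $1\leq j\leq l$. Every $z\in I$ is
still mapped into $C_z$, so we get a monochromatic copy of $F_t$ on
$(A\cup U')\setminus S$. The second tile is $S$.
\end{proof}

Say that a vertex $w$ is \emph{attached to $\lambda$} if
\[
\lambda^{7d}\bigl\{Z\in V^{7d}:(Z,w)\text{ is an ordered clique}\bigr\}\geq3\theta.
\]

\begin{lemma}
\label{cover}Let $W$ be a set of vertices attached to $\lambda$, with
$\lambda(W)=0$, and let $T\subseteq V$ satisfy
\[
\lambda(T)+d^{4}|W|\,\Vert\lambda\Vert\leq\xi/2.
\]
Then $W$ is covered by at most $1/\xi$ disjoint tiles that have $d^{4}|W|$
vertices in total and lie in $W\cup(\operatorname{supp}\lambda\setminus T)$.
\end{lemma}

\begin{proof}
For $X\in V^{6d}$ and $Q\in V^{d}$, let $h_X(Q)=1$ if $X$ is free and $(X,Q)$ is
an ordered clique, and let $h_X(Q)=0$ otherwise. Let $h(Q)$ be the mean of
$h_X(Q)$ when $X$ is drawn from $\lambda^{6d}$. Draw $L=1/\xi$ independent tuples
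$X_1,\ldots,X_L$ from $\lambda^{6d}$, and let $g$ be the average of
$h_{X_1},\ldots,h_{X_L}$. For every $Q$, the variable $g(Q)$ has mean $h(Q)$ and
variance at most $1/L=\theta^{2}$. So we can fix $X_1,\ldots,X_L$ with
\[
\int|g-h|\,d\lambda^{d}\leq\theta.
\]

For $w\in W$, let $S_w$ be the set of $Q\in V^{d}$ such that $(Q,w)$ is an
ordered clique. Since $w$ is attached, Lemma \ref{free} gives
$\int_{S_w}h\,d\lambda^{d}\geq3\theta-\xi\geq2\theta$. Therefore
$\int_{S_w}g\,d\lambda^{d}\geq\theta$, for all $w\in W$ simultaneously. It
follows that $W$ has a partition $W^{1},\ldots,W^{L}$ such that, for each
$w\in W^{l}$, the set
\[
\mathcal{Q}(w)=\{Q\in S_w:h_{X_l}(Q)=1\}
\]
has measure at least $\theta$. If $W^{l}$ is nonempty, then $X_l$ is a free
ordered clique.

Treat the nonempty sets $W^{l}$ in turn. Let $t=d^{4}|W^{l}|$, and take a
scattered set $I$ of $F_t$ together with a bijection $z\mapsto w_z$ from $I$ to
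$W^{l}$. Apply Lemma \ref{embed} with $X=X_l$ and
$\mathcal{Q}_z=\mathcal{Q}(w_z)$, adding to $T$ the tiles already found. Our
assumption on $T$ and $W$ allows this. The image of $\varphi$ lies in
$\operatorname{supp}\lambda$ and so avoids $W$. Setting $y_z=w_z$, we obtain a
tile that meets $W$ exactly in $W^{l}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first split $V$ into parts. Put $V_1=V$, and suppose that $V_j$ and
$U_1,\ldots,U_{j-1}$ have been defined. If $j=1$, let $W_1=\emptyset$. If $j>1$,
let $\lambda_j$ be the average of the uniform measures on $U_1,\ldots,U_{j-1}$,
and let $W_j$ be the set of vertices of $V_j$ attached to $\lambda_j$. If
$|V_j\setminus W_j|<\xi^{-5}$, stop, and put $p=j$ and $B=V_j\setminus W_j$.
Otherwise, apply Lemma \ref{absorb} to $V_j\setminus W_j$ to get sets $A_j$ and
$U_j$, and put
\[
V_{j+1}=V_j\setminus(W_j\cup A_j\cup U_j).
\]

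We claim that the process stops with $p\leq R$. If not, the disjoint nonempty
sets $U_1,\ldots,U_R$ are all defined. Choose $u_i\in U_i$ uniformly and
independently. These $R$ vertices always contain a clique of order $7d+1$. Hence,
for some indices $i_1<\cdots<i_{7d}<j$, the tuple
$(u_{i_1},\ldots,u_{i_{7d}},u_j)$ is an ordered clique with probability at least
$R^{-7d-1}$. The same bound holds after fixing $u_j$ to be a suitable $w\in U_j$.
For $i<j$, the measure $\lambda_j$ is at least $1/R$ times the uniform measure on
$U_i$, and so
\[
\lambda_j^{7d}\{Z:(Z,w)\text{ is an ordered clique}\}\geq R^{-14d-1}\geq3\theta.
\]
Thus $w\in W_j$, although $U_j\subseteq V_j\setminus W_j$. This proves the claim.

The sets $B$, $W_2,\ldots,W_p$ and $A_j\cup U_j$ for $j<p$ partition $V$. Apply
Lemma \ref{greedy}(b) with $\varepsilon=\xi^{7}$ to each of $B,W_2,\ldots,W_p$.
This covers $B$ entirely, as $\xi^{7}|B|<1$. Let $W'_j$ be the uncovered part of
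$W_j$. For $i<j$ we have $W_j\subseteq V_i\setminus W_i$, so
$|U_i|\geq\xi^{5}|W_j|$ and
\begin{equation}
|W'_j|\leq\xi^{2}\min_{i<j}|U_i|.\label{small}
\end{equation}

For $j=2,\ldots,p$ in turn, cover $W'_j$ by Lemma \ref{cover}, taking
$\lambda=\lambda_j$ and letting $T$ be the union of the tiles found in the
earlier applications of that lemma. We check its hypotheses. Clearly
$\lambda_j(W'_j)=0$. The tiles covering $W'_l$ meet $U_i$ only if $i<l$, and
then, by (\ref{small}), in at most $d^{4}\xi^{2}|U_i|$ vertices. Also
$\Vert\lambda_j\Vert\leq1/\min_{i<j}|U_i|$. Consequently,
\[
\lambda_j(T)+d^{4}|W'_j|\,\Vert\lambda_j\Vert\leq Rd^{4}\xi^{2}\leq\xi/2,
\]
as required.

What is left of $V$ consists of the sets $A_j\cup U'_j$, where
$U'_j\subseteq U_j$ and $j<p$. By Lemma \ref{absorb}, each of them splits into at
most two tiles. Since $\ln(1/\varepsilon)=224d\ln R$ and $R\geq8d\geq24$, the
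total number of tiles is at most
\[
R\Bigl(\frac{4+896d\ln R}{\xi}+\frac{1}{\xi}+2\Bigr)\leq\frac{113R^{3}}{\xi}
\leq R^{34d}.
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{complete}]
If the maximum degree is at most $\Delta$, then every vertex has fewer than
$d=k\Delta$ neighbours. Apply Theorem \ref{main} with
$R=\max\{2^{d^{k-2}},R_r(8d)\}$. As $k\geq3$, Fact \ref{ER} gives
$R^{34d}\leq\tw_k(C\Delta)$ for some $C=C(k,r)$. This proves (i).

For (ii) we use the link with Ramsey numbers noted for graphs in \cite{GiJa21}.
Take $H$ from Fact \ref{BHS}, and let $N$ be its $4$-colour Ramsey number. Let
$F_t$ be edgeless for $t<v(H)$, and let it be $H$ with added isolated vertices
for $t\geq v(H)$. Colour the complete $k$-graph of order $N-1$ with four colours
and no monochromatic $H$. Every tile has fewer than $v(H)$ vertices, so the
number of tiles in any partition is at least
\[
\frac{N-1}{v(H)-1}\geq\frac{N}{v(H)}\geq\tw_k(c\Delta).
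\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
Assume (a), and take a sequence in which $F_t$, for $t>k$, is the complete
$k$-graph of order $k+1$ with added isolated vertices. A member of $\mathcal{G}$
with more than $k\tau$ vertices has a tile with more than $k$ vertices, and so
has a clique of order $k+1$.

Now assume (b). Since $\mathcal{G}$ is closed under taking induced subgraphs,
there is $R_0$ such that every $R_0$ vertices of a member of $\mathcal{G}$
contain a clique of order $k+1$. Given a sequence of bounded degree, choose
$d\geq k$ greater than the number of neighbours of any of its vertices. By
Ramsey's theorem for $(k+1)$-sets, there is $R\geq2^{d^{k-2}}$ such that every
$R$ vertices of a member of $\mathcal{G}$ contain a set $S$ of size
$\max\{R_0,8d\}$ in which either all or none of the $(k+1)$-subsets are cliques.
The choice of $R_0$ excludes the second case. Any two $k$-subsets of $S$ are
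linked by exchanging one vertex at a time, so $S$ is a clique. Hence Theorem
\ref{main} applies, and (a) holds with $\tau=R^{34d}$.
\end{proof}

\subsubsection*{Concluding remark}

We have not tried to optimise the numbers $8$ and $34$. It would be interesting
to know whether the exponent in Theorem \ref{main} can be made independent of
$d$, so that the number of tiles is polynomial in the Ramsey number of a clique.

\end{document}
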